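\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\T}{\Theta}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\fr}{{\mathfrak r}}
\newcommand{\ads}{{\mathfrak a}_\Theta^\ast}
\newcommand{\PS}{{\sf P}_\Theta^{++}}
\newcommand{\RU}{{}^{ru}\Delta_\Theta^+}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Dim}{\operatorname{Dim}}
\newcommand{\sect}[2]{\setcounter{section}{#1}\setcounter{subsection}{0}%
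\section*{\S\,\,#1.\quad #2}}

\title{{\sf A recursion for the homomorphisms between scalar generalized Verma modules}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Matumoto classified the homomorphisms between scalar generalized Verma modules for a strictly normal parabolic subalgebra and a regular integral infinitesimal character. We give a short proof of his theorem by counting intertwining operators for a maximal parabolic subalgebra. The proof also covers singular integral infinitesimal characters.
\end{abstract}

\sect{0}{Introduction}

This article is concerned with scalar generalized Verma modules, the modules over a complex reductive Lie algebra induced from characters of a parabolic subalgebra.

For a Borel subalgebra, the homomorphisms between these modules were determined by Verma \cite{Vr} and Bernstein--Gelfand--Gelfand \cite{BGG}. Lepowsky \cite{L} found analogues of Verma's embeddings for the restricted roots of a real form. Matumoto \cite{M2} settled the case of maximal parabolic subalgebras and used it to define elementary homomorphisms in general. He made the following conjecture (\cite{M2}, \cite{M3}).

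\medskip
{\bf Conjecture A}\quad Every nonzero homomorphism between scalar generalized Verma modules factors into elementary ones.
\medskip

He proved it for $\mathfrak{gl}(n,\C)$ in \cite{M4}. For general $\fg$, the main theorem of \cite{M3} (Theorem B and Theorem 5.1.3 there) proves it for strictly normal parabolic subalgebras and regular integral infinitesimal characters. Our purpose is to give a simpler proof of that theorem.

Let $\fp_\T$ be the parabolic subalgebra attached to a set $\T$ of simple roots, and let $W(\T)$ be the stabilizer of $\T$ in the Weyl group. If $\T$ is strictly normal (Definition 2.1.1), then $W(\T)$ is a Coxeter group, with one generator $\sigma_\alpha$ for each simple root $\alpha\notin\T$. We write $\leqslant_\T$ for its Bruhat ordering.

\medskip
{\bf Theorem B} (cf.\ Theorem 4.2.1)\quad {\it Let $\T$ be strictly normal.
\begin{itemize}
\item[(1)] Conjecture A holds for the scalar generalized Verma modules induced from $\fp_\T$ with integral infinitesimal character.
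\item[(2)] Let $M_\T(\lambda)$ be scalar, with $\lambda$ dominant regular integral, and let $x,y\in W(\T)$. Then $M_\T(x\lambda)$ embeds in $M_\T(y\lambda)$ exactly when $y\leqslant_\T x$.
\end{itemize}}

This is Matumoto's theorem, except that (1) no longer assumes regularity.

The proof in \cite{M3} has three parts. A comparison of annihilators shows that the two parameters lie in one $W(\T)$-orbit. The necessity of $y\leqslant_\T x$ comes from the Bernstein--Gelfand--Gelfand theorem and a comparison of two Bruhat orderings, which uses the classification of normal subsets and orbit closures in a flag variety. The sufficiency comes from the existence theorem for elementary homomorphisms in \cite{M2}.

We replace all three parts by one formula. Put $d(\nu,\eta)=\dim\Hom_\fg(M_\T(\nu),M_\T(\eta))$. If $\nu$ is on the nonnegative side of the wall of $\sigma_\alpha$, then
\[ d(\sigma_\alpha\nu,\eta)=\max\{d(\nu,\eta),\,d(\nu,\sigma_\alpha\eta)\}. \]
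Lower Bruhat intervals obey the same recursion, so the theorem follows by induction. None of the results listed in the preceding paragraph is used.

The formula rests on a dimension count (Proposition 3.3.1), whose models come from the theory of ordinary Verma modules. One half of it is a parabolic form of Verma's $\mathfrak{sl}_2$ argument (cf.\ \cite{Hu}, Chapter 4). The other half is in the spirit of Enright's completions \cite{E}, and it uses restrictions of intertwining operators and their ``expectation values'' as in Etingof--Varchenko \cite{EV}. The embeddings in the maximal parabolic case (Proposition 3.2.1) are due to Matumoto. We include a proof, so that we take only definitions from his papers.

In \S 1 we collect standard facts, and in \S 2 we recall the notions appearing in the theorem. We treat maximal parabolic subalgebras in \S 3. The recursion and Theorem B are proved in \S 4.

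\sect{1}{Notations and Preliminaries}

\subsection{Notations for reductive Lie algebras}

Let $\fg$ be a complex reductive Lie algebra with Cartan and Borel subalgebras $\fh\subseteq\fb$. The symbols $\Delta\supseteq\Delta^+\supseteq\Pi$, $W$, $w_0$, $\rho$, $s_\beta$, $\beta^\vee$ have their usual meanings, and $\N=\{0,1,2,\dots\}$. We choose a nondegenerate invariant form $\langle\ ,\ \rangle$ which is positive definite on $\R\Delta$.

A subset $\T\subseteq\Pi$ determines a parabolic subalgebra $\fp_\T=\fl_\T+\fn_\T\supseteq\fb$, with opposite nilradical $\bar\fn_\T$. The Levi part $\fl_\T$ has center $\fa_\T$, Weyl group $W_\T$ with longest element $w_\T$, and half sum of positive roots $\rho_\T$. From now on $\T\subsetneq\Pi$ is fixed.

We identify $\ads$ with $\T^\perp\subseteq\fh^\ast$ and write $\hat\xi$ for the orthogonal projection of $\xi\in\fh^\ast$ to $\ads$. It is the average of the orbit $W_\T\xi$. In particular,
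\begin{equation}\label{avg}
\text{if $\beta\in\Delta^+$ and $\hat\beta\neq0$, then $\hat\beta$ is an average of positive roots.}
\end{equation}
The group $W(\T)=\{w\in W\mid w\T=\T\}$ fixes $\rho_\T$ and commutes with $\xi\mapsto\hat\xi$.

\subsection{Generalized Verma modules}

Let $M(\xi)$ and $L(\xi)$ be the Verma module and the irreducible module of highest weight $\xi-\rho$. Let $\PS$ be the set of $\xi$ such that $\langle\xi,\delta^\vee\rangle$ is a positive integer for every $\delta\in\T$. For $\xi\in\PS$, the module
\[ M_\T(\xi)=M(\xi)\Big/\sum_{\delta\in\T}M(s_\delta\xi) \]
is induced from the irreducible $\fp_\T$-module of highest weight $\xi-\rho$. It is scalar when $\xi\in\rho_\T+\ads$. We put
\[ X=\{\nu\in\rho_\T+\ads\mid\nu\text{ is integral}\}. \]
This set is stable under $W(\T)$. Let ${\cal O}^\T$ be the category of locally $\fp_\T$-finite modules in the category ${\cal O}$, and let $\Dim$ denote the Gelfand--Kirillov dimension. We use the following standard facts (\cite{Hu}, Chapter 9; \cite{Ja}, Kapitel 8).

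\begin{itemize}
\item[(F1)] Let $\nu\in X$ and let $E$ be a finite-dimensional $\fg$-module. Then $E\otimes M_\T(\nu)$ is induced from the $\fp_\T$-module $E\otimes\C_{\nu-\rho}$. So it is free over $U(\bar\fn_\T)$, and it has a filtration with one factor $M_\T(\nu+\varepsilon)$ for each irreducible $\fl_\T$-constituent of $E$, where $\varepsilon$ is the highest weight of that constituent.
\item[(F2)] For $\nu\in X$, the module $M_\T(\nu)$ is free of rank one over the domain $U(\bar\fn_\T)$. So nonzero homomorphisms between such modules are injective, $\Dim M_\T(\nu)=\dim\fn_\T$, and every proper quotient of $M_\T(\nu)$ has smaller $\Dim$.
\item[(F3)] $\Dim$ does not increase when we pass to a submodule or tensor with a finite-dimensional module.
\end{itemize}

\subsection{Duflo involutions}

Strict normality is defined in terms of Duflo involutions. We recall their definition and one classical fact (\cite{D}; \cite{Ja}, Kapitel 5 and 7). Both are used only in Proposition 3.2.1. Let $\lambda$ be dominant regular integral.

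\begin{itemize}
\item[(D1)] If $I$ is a primitive ideal with infinitesimal character $\lambda$, then $M(\lambda)/IM(\lambda)$ has a unique irreducible submodule $L(w\lambda)$. Here $w^2=1$ and $\Ann L(w\lambda)=I$. The elements $w$ so obtained are the {\it Duflo involutions}. They do not depend on $\lambda$.
\item[(D2)] (The $\tau$-invariant.) Let $\delta\in\Pi$ and $w,w'\in W$. If $\Ann L(w\lambda)\subseteq\Ann L(w'\lambda)$ and $w\delta\in\Delta^+$, then $w'\delta\in\Delta^+$.
\end{itemize}

\sect{2}{Formulation of the problem}

The definitions in this section are those of \cite{M3}, \S\S 3--5.

\subsection{Normal parabolic subalgebras}

A root $\beta\in\Delta^+$ with $\hat\beta\neq0$ is {\it $\T$-reduced} if $\T\cup\{\beta\}$ is a basis of the root system $\Delta(\beta)=\Delta\cap(\C\T+\C\beta)$. For such $\beta$ we put $\sigma_\beta=w^\beta w_\T$, where $w^\beta$ is the longest element of the Weyl group of $\Delta(\beta)$. Let $\RU$ be the set of $\T$-reduced roots $\beta$ with $\sigma_\beta^2=1$.

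\begin{dfn}
$\T$ is {\it normal} if $\Pi-\T\subseteq\RU$. It is {\it strictly normal} if, in addition, $\sigma_\beta$ is a Duflo involution of the Weyl group of $\Delta(\beta)$ for every $\beta\in\RU$.
\end{dfn}

The next lemma is an easy case of the theory of Howlett \cite{H} and Lusztig \cite{Lu}.

\begin{lem}
\begin{itemize}
\item[(1)] If $\beta\in\RU$, then $\sigma_\beta\in W(\T)$, and $\sigma_\beta$ acts on $\ads$ as the reflection in $\hat\beta$.
\item[(2)] Let $\T$ be normal. Then $\{\hat\alpha\mid\alpha\in\Pi-\T\}$ is a basis of a root system $R\subseteq\ads$, and $W(\T)$ acts faithfully as its Weyl group. Every reflection of this Weyl group is $\sigma_\beta$ for some $\beta\in\RU$ with $\hat\beta\in R^+$.
\end{itemize}
\end{lem}

\begin{proof}
(1) The subset $-w^\beta\T$ of $\T\cup\{\beta\}$ has longest element $w^\beta w_\T w^\beta=w_\T$, so it equals $\T$. Thus $\sigma_\beta\T=\T$. Since $\sigma_\beta$ fixes $\ads\cap\beta^\perp$ pointwise, $\sigma_\beta\hat\beta=\pm\hat\beta$. By (\ref{avg}), applied in $\Delta(\beta)$, the vector $\sigma_\beta\hat\beta=w^\beta\hat\beta$ is an average of negative roots. So the sign is minus.

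(2) Let $W'$ be generated by the $\sigma_\alpha$ $(\alpha\in\Pi-\T)$, and let $R$ be the union of the orbits $W'\hat\alpha$. It is stable under the reflections in its elements. The $\hat\alpha$ form a basis of the projection of the root lattice, which is $W'$-stable. Each element of $R$ is primitive in this lattice, and its coordinates have one sign because it is the projection of a root. So $R$ is a reduced root system with basis $\{\hat\alpha\}$, and $W'$ maps onto its Weyl group.

Suppose that $u\in W(\T)$ satisfies $\langle u\rho,\hat\alpha\rangle\geqslant0$ for all $\alpha\in\Pi-\T$. Then these $u^{-1}\alpha$ are positive by (\ref{avg}), and $u^{-1}\T=\T$, so $u=1$. This applies to any $u$ acting trivially on $R$, and to some element of each coset $W'w\subseteq W(\T)$. Hence the action is faithful and $W'=W(\T)$.

Finally, write an element of $R^+$ as $w\hat\alpha$ and put $\beta=w\alpha\in\Delta^+$. Then $w$ carries $\Delta(\alpha)$ with its basis $\T\cup\{\alpha\}$ to $\Delta(\beta)$ with the basis $\T\cup\{\beta\}$. So $\sigma_\beta=w\sigma_\alpha w^{-1}$ and $\beta\in\RU$.
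\end{proof}

For normal $\T$, we write $\leqslant_\T$ for the Bruhat ordering of $W(\T)$ with respect to the generators $\sigma_\alpha$ $(\alpha\in\Pi-\T)$. In \cite{M3} this ordering is defined on the group generated by all $\sigma_\beta$ $(\beta\in\RU)$, with the $\hat\beta$ as positive roots. By the lemma, the two definitions agree.

\subsection{Elementary homomorphisms}

Let $\beta\in\RU$. Let $\fs(\beta)\subseteq\fg$ be the semisimple subalgebra with root system $\Delta(\beta)$, and let $\omega_\beta\in\R_{>0}\hat\beta$ be its fundamental weight for $\beta$. We write $N_\beta(t)$ for the scalar generalized Verma module of $\fs(\beta)$ attached to $\T$ and the parameter $\rho_\T+t\omega_\beta$.

For each $\nu\in\rho_\T+\ads$ we have
\begin{equation}\label{dec}
\nu=\rho_\T+\kappa+t\omega_\beta,\qquad \sigma_\beta\nu=\rho_\T+\kappa-t\omega_\beta,
\end{equation}
where $\kappa$ is orthogonal to $\Delta(\beta)$ and $t=2\langle\nu,\hat\beta\rangle/\langle\beta,\beta\rangle$. If $\nu\in X$, then $\rho_\T+t\omega_\beta$ is integral for $\fs(\beta)$.

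\begin{dfn}
A nonzero homomorphism $M_\T(\sigma_\beta\nu)\to M_\T(\nu)$ is {\it elementary} if there is $c\in\{\frac12,1\}$ such that $t\in c+\N$ and $N_\beta(-c)$ embeds in $N_\beta(c)$.
\end{dfn}

Nonzero multiples of an identity map count as empty compositions of elementary homomorphisms.

\sect{3}{Maximal parabolic case}

In this section $\fg$ is semisimple, $\Pi=\T\cup\{\beta\}$, and $\sigma=w_0w_\T$ is a Duflo involution. We write $\omega$ and $N(t)$ for $\omega_\beta$ and $N_\beta(t)$, and we put
\[ T=\{t\geqslant0\mid\rho_\T+t\omega\text{ is integral}\}. \]
Since $2\rho_\T$ is integral, $T$ is $\N$ or $\frac12+\N$. Since $\sigma\rho_\T=\rho_\T$ and $\sigma\omega=-\omega$, the modules $N(t)$ and $N(-t)$ have the same infinitesimal character.

We define the {\it level} $h(\xi)$ of a weight $\xi$ by $\hat\xi=h(\xi)\omega$. The roots of $\fl_\T$ have level zero, and those of $\fn_\T$ have positive level.

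\subsection{Irreducibility and projectivity}

We begin with a familiar comparison of lengths (cf.\ \cite{Vo}, Proposition 8.5).

\begin{lem} Let $t\in T$.
\begin{itemize}
\item[(1)] If $\xi\in\PS\cap W(\rho_\T+t\omega)$, then $-t\leqslant h(\xi)\leqslant t$.
\item[(2)] $N(-t)$ is irreducible, and $N(t)$ is projective in ${\cal O}^\T$.
\end{itemize}
\end{lem}

\begin{proof}
(1) Write $\xi=\rho_\T+\varepsilon+h(\xi)\omega$, where $\varepsilon\in\R\T$ pairs nonnegatively with $\T$. Then $|\rho_\T+\varepsilon|\geqslant|\rho_\T|$, while $|\xi|=|\rho_\T+t\omega|$. Hence $h(\xi)^2\leqslant t^2$.

(2) A nonzero proper submodule of $N(-t)$ would have a highest weight $\xi-\rho$ with $\xi\in\PS$ and $h(\xi)<-t$, contrary to (1).

Let $Y\in{\cal O}^\T$ have the generalized infinitesimal character of $N(t)$. Applying (1) to its composition factors, we see that no weight of $Y$ has higher level than $t\omega-\hat\rho$. So $\fn_\T$ kills that weight space, and $\Hom_\fg(N(t),Y)=\Hom_{\fl_\T}(\C_{t\omega-\hat\rho},Y)$. The right side is exact in $Y$.
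\end{proof}

\subsection{Existence of embeddings}

The following result is due to Matumoto (\cite{M1}; see also \cite{M2}, \S\S 1--2).

\begin{prop}
$N(-t)$ embeds in $N(t)$ for every $t\in T$.
\end{prop}

\begin{proof}
First let $t$ be so large that $\lambda=\rho_\T+t\omega$ is dominant regular. Put $I=\Ann L(\sigma\lambda)$. By (D1), $D=M(\lambda)/IM(\lambda)$ contains $L(\sigma\lambda)=N(-t)$. For $\delta\in\T$ we have $\sigma\delta\in\Delta^+$, so $I$ does not annihilate $L(s_\delta\lambda)$, by (D2). Hence $M(s_\delta\lambda)$ has zero image in $D$. Thus $D$ is a quotient of $N(t)$ containing $N(-t)$, and (F2), (F3) force $D=N(t)$.

For general $t$, take a large $n\in\N$ and the irreducible module $V$ of highest weight $n\omega$. The highest weight line of $V$ is $\fp_\T$-stable, so
\[ N(-t)\subseteq V\otimes N(-t-n)\subseteq V\otimes N(t+n). \]
The lowest weight of $V$ is $nw_0\omega=-n\omega$. Its weight space is an $\fl_\T$-stable line which generates $V$ under $\fn_\T$, so all other weights have level greater than $-n$. By (F1), $V\otimes N(t+n)$ is filtered by $N(t)$ and modules $M_\T(\xi)$ with $h(\xi)>t$. The submodule $N(-t)$ has a nonzero homomorphism to one of these factors. By Lemma 3.1.1 (1), that factor is $N(t)$.
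\end{proof}

We fix such embeddings and write $N(-t)\subseteq N(t)$.

\subsection{Counting intertwining operators}

\begin{prop}
Let $s,t\in T$, and let $E$ be a direct sum of finite-dimensional $\fg$-modules. Then the maps
\begin{align*}
a&:\Hom_\fg(N(s),E\otimes N(t))\longrightarrow\Hom_\fg(N(-s),E\otimes N(t)),\\
b&:\Hom_\fg(N(-s),E\otimes N(-t))\longrightarrow\Hom_\fg(N(-s),E\otimes N(t)),
\end{align*}
given by restriction and by inclusion, are bijective.
\end{prop}

\begin{proof}
Since $N(\pm s)$ are cyclic, we may assume $\dim E<\infty$.

By (F2) and (F3), $E\otimes(N(t)/N(-t))$ has smaller $\Dim$ than the irreducible module $N(-s)$. So it receives no nonzero map from $N(-s)$, and $b$ is bijective.

The generator of $N(-s)$ is obtained from that of $N(s)$ by applying a nonzero element of $U(\bar\fn_\T)$, and $E\otimes N(t)$ is free over this domain. So $a$ is injective.

Let $m(u)$ be the multiplicity of the $\fl_\T$-module $\C_{u\omega}$ in $E$. A representative of $\sigma$ in the simply connected group of $\fg$ acts on $E$, normalizes $\fl_\T$, and sends $\omega$ to $-\omega$. Hence $m(u)=m(-u)$. To see that $a$ is onto, it is therefore enough to show
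\begin{align*}
\dim\Hom_\fg(N(s),E\otimes N(t))&\geqslant m(s-t),\\
\dim\Hom_\fg(N(-s),E\otimes N(-t))&\leqslant m(t-s).
\end{align*}
The first inequality holds because $N(s)$ is projective and occurs $m(s-t)$ times in the filtration (F1) of $E\otimes N(t)$.

For the second, let $v$ be the highest weight vector of $N(-s)$, and let $p$ be the $\fl_\T$-equivariant projection of $N(-t)$ onto its highest weight line. The linear map $\phi\mapsto(1\otimes p)\phi(v)$ takes values in the $\C_{-s\omega-\hat\rho}$-isotypic part of $E\otimes\C_{-t\omega-\hat\rho}$, which has dimension $m(t-s)$. We claim that this map is injective. Let $\phi\neq0$, and write $\phi(v)=\sum e_i\otimes v_i$ with $\{e_i\}$ a basis of $E$. As $\phi(v)$ is a $\fb$-eigenvector, the $v_i$ span a nonzero finite-dimensional $\fb$-submodule of $N(-t)$. This span contains a $\fb$-eigenvector, which lies on the highest weight line because $N(-t)$ is irreducible. So $p(v_i)\neq0$ for some $i$.
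\end{proof}

\sect{4}{Strictly normal case}

Now $\fg$ is reductive and $\T$ is strictly normal. Thus \S 3 applies to $\fs(\beta)$ for every $\beta\in\RU$. For $\nu,\eta\in X$ we put $d(\nu,\eta)=\dim\Hom_\fg(M_\T(\nu),M_\T(\eta))$.

\subsection{The recursion}

\begin{prop}
Let $\alpha\in\Pi-\T$ and $\nu,\eta\in X$. If $\langle\nu,\hat\alpha\rangle\geqslant0$, then
\[ d(\sigma_\alpha\nu,\eta)=\max\{d(\nu,\eta),\,d(\nu,\sigma_\alpha\eta)\}. \]
\end{prop}

\begin{proof}
Write $\sigma=\sigma_\alpha$, $\fs=\fs(\alpha)$ and $N=N_\alpha$. One of $\eta$ and $\sigma\eta$ pairs nonnegatively with $\hat\alpha$. So it suffices to prove, for $\langle\eta,\hat\alpha\rangle\geqslant0$, that
\begin{equation}\label{four}
d(\nu,\sigma\eta)\leqslant d(\nu,\eta)=d(\sigma\nu,\eta)=d(\sigma\nu,\sigma\eta).
\end{equation}

Let $s,t\geqslant0$ be the coefficients of $\omega_\alpha$ in the decompositions (\ref{dec}) of $\nu$ and $\eta$. Put $J=\T\cup\{\alpha\}$, so that $\fp_J=\fs\oplus\fr$ with the ideal $\fr=\fa_J+\fn_J$. By induction in stages, $M_\T(\sigma\nu)$ and $M_\T(\nu)$ are induced from the $\fp_J$-modules $N(-s)\subseteq N(s)$. On both, $\fr$ acts by the same character $\chi$, since $\omega_\alpha$ vanishes on $\fa_J$. In the same way, $N(-t)\subseteq N(t)$ induces an inclusion $M_\T(\sigma\eta)\subseteq M_\T(\eta)$. This gives the inequality in (\ref{four}). As a map of $\fs$-modules, the inclusion is
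\[ E\otimes N(-t)\subseteq E\otimes N(t), \]
where $E=U(\bar\fn_J)$, with the adjoint action, is a direct sum of finite-dimensional modules.

By Frobenius reciprocity, the last three numbers in (\ref{four}) are the dimensions of the subspaces of $\fr$-linear maps in the three $\Hom_\fs$ spaces of Proposition 3.3.1. It remains to see that $a$ and $b$ match these subspaces. For $b$ this is clear, and $a$ clearly preserves $\fr$-linearity. Conversely, let $\phi:N(s)\to M_\T(\eta)$ be an $\fs$-homomorphism which is $\fr$-linear on $N(-s)$. Define
\begin{gather*}
\psi:N(s)\longrightarrow\Hom_\C(\fr,M_\T(\eta))=(\fr^\ast\otimes E)\otimes N(t),\\
\psi(v)(Z)=(Z-\chi(Z))\phi(v).
\end{gather*}
Since $\chi([\fs,\fr])=0$, the map $\psi$ is an $\fs$-homomorphism. It vanishes on $N(-s)$. By the injectivity of $a$ for $\fr^\ast\otimes E$, we get $\psi=0$. So $\phi$ is $\fr$-linear.
\end{proof}

\subsection{The main result}

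\begin{thm}
Let $\T$ be strictly normal, and let $\lambda\in X$ satisfy $\langle\lambda,\hat\alpha\rangle\geqslant0$ for all $\alpha\in\Pi-\T$. Let $x\in W(\T)$ and $\eta\in X$.
\begin{itemize}
\item[(1)] If $\eta=y\lambda$ for some $y\leqslant_\T x$, then $d(x\lambda,\eta)=1$. Otherwise $d(x\lambda,\eta)=0$.
\item[(2)] Every nonzero homomorphism $M_\T(x\lambda)\to M_\T(\eta)$ is a composition of elementary homomorphisms.
\end{itemize}
\end{thm}

\begin{proof}
(1) We use induction on the length of $x$ in $W(\T)$. Let $x=1$. Clearly $d(\lambda,\lambda)=1$. If $d(\lambda,\eta)\neq0$, then $\eta\in W\lambda$ and $\zeta=\eta-\lambda\in\N\Pi\cap\ads$. So $\zeta=\hat\zeta$ is a nonnegative combination of the $\hat\alpha$, and
\[ 0=\langle\eta,\eta\rangle-\langle\lambda,\lambda\rangle=2\langle\lambda,\zeta\rangle+\langle\zeta,\zeta\rangle\geqslant\langle\zeta,\zeta\rangle. \]
Hence $\eta=\lambda$.

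Now let $x=\sigma_\alpha x'$ with $\alpha\in\Pi-\T$ and $x'$ shorter than $x$. Then $(x')^{-1}\hat\alpha\in R^+$, so $\langle x'\lambda,\hat\alpha\rangle\geqslant0$. Proposition 4.1.1 gives
\[ d(x\lambda,\eta)=\max\{d(x'\lambda,\eta),\,d(x'\lambda,\sigma_\alpha\eta)\}. \]
By the subword property, $y\leqslant_\T x$ if and only if $y\leqslant_\T x'$ or $\sigma_\alpha y\leqslant_\T x'$. So (1) for $x'$ implies (1) for $x$.

(2) By (1), $\eta=y\lambda$ with $y\leqslant_\T x$. By the definition of the Bruhat ordering and Lemma 2.1.2, $y$ is joined to $x$ by steps $z\mapsto\sigma_\beta z$ with $\beta\in\RU$ and $z^{-1}\hat\beta\in R^+$. By (1), each step gives an embedding $M_\T(\sigma_\beta z\lambda)\subseteq M_\T(z\lambda)$.

Let $t$ be the coefficient of $\omega_\beta$ in the decomposition (\ref{dec}) of $z\lambda$. Since $\langle z\lambda,\hat\beta\rangle\geqslant0$, it lies in the set $T$ attached to $\fs(\beta)$. If $t=0$, the two modules coincide and we omit the step. Otherwise $t\in c+\N$ with $c\in T\cap\{\frac12,1\}$, and $N_\beta(-c)\subseteq N_\beta(c)$ by Proposition 3.2.1. So the embedding is elementary. The composition of these embeddings is nonzero, and by (1) it spans $\Hom_\fg(M_\T(x\lambda),M_\T(\eta))$.
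\end{proof}

\begin{proof}[Proof of Theorem B]
Since $W(\T)$ is the Weyl group of $R$, every element of $X$ has the form $x\lambda$ with $x$ and $\lambda$ as in Theorem 4.2.1. This gives (1). A dominant regular $\lambda\in X$ satisfies the hypothesis of Theorem 4.2.1 by (\ref{avg}), and its stabilizer in $W$ is trivial. This gives (2).
\end{proof}

\end{document}
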